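\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}{Remark}
\newtheorem{ex}[theo]{Example}

\def\A{\mathbb{A}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Sb{\mathbb{S}}
\def\Gm{\mathbb{G}_m}
\def\AC{\mathcal{A}}\def\HC{\mathcal{H}}\def\OC{\mathcal{O}}
\def\NC{\mathcal{N}}\def\ZC{\mathcal{Z}}
\def\Of{\mathscr{O}}\def\Ff{\mathscr{F}}\def\Gf{\mathscr{G}}\def\Hf{\mathscr{H}}
\def\Lf{\mathscr{L}}\def\Mf{\mathscr{M}}\def\Qf{\mathscr{Q}}
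\def\Rf{\mathscr{R}}\def\Tf{\mathscr{T}}
\def\mG{\mathfrak{m}}
\def\hh{\mathrm{H}}\def\rr{\mathrm{R}}
\def\han#1{\mathrm{H}^{#1}_{\mathrm{an}}}
\def\Int{\mathrm{Int}}
\def\rlim{\mathrm{R}^1\varprojlim}

\title{Analytic cohomology of arbitrary hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a complete non-archimedean field of any characteristic, and let
$\Int(\AC)$ be the largest open subset of $\P^d$ that avoids a non-empty set $\AC$ of
hyperplanes. When $\Int(\AC)$ is non-empty, we prove that it is $\Gm$-acyclic for the
analytic topology over every complete extension of $k$ if and only if $\AC$ is
relatively compact. The same holds for the sheaf $\Of^+$. Over $\C_p$ the criterion
needs no field extension, while over a spherically complete algebraically closed field
$\Int(\AC)$ is acyclic for every $\AC$. These results rest on the acyclicity of all
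finite intersections of closed balls of $\P^d$, and they settle three problems left open
by Junger.
\end{abstract}

\tableofcontents

\section*{Introduction}

Drinfeld's symmetric space over a local field $K$ is the complement in $\P^d$ of all
$K$-rational hyperplanes. Since Schneider and Stuhler \cite{SS}, its cohomology has been
studied by viewing it as an infinite arrangement. For $K$ finite over $\Q_p$, Junger
\cite{Ju} proved that the complement of any non-empty closed set of $K$-rational
hyperplanes is $\Gm$-acyclic for the analytic topology, over every complete extension of
$K$. He also described its invertible functions, extending a theorem of Gekeler
\cite{Ge}. This article determines all the arrangements, over all fields, for which this
acyclicity statement holds.

Three problems about the analytic topology are left open in
\cite[Introduction and \S3]{Ju}. The first is the expected acyclicity of the sheaf
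$\Of^+$ of functions bounded by $1$, which is left open there even for polyannuli. The
second is the case of characteristic $p$, where the logarithm is not available. The third
is the acyclicity, over a spherically complete field, of the complement of finitely many
closed tubes around hyperplanes. Since then, Gilles and Junger \cite{GJ} have described
the \'etale cohomology of $\Gm$ on the $p$-adic Drinfeld space, Gehrmann and Sprehe
\cite{GS} have treated $\Gm$ on products of Drinfeld half planes, and Shao \cite{Sh} has
studied the cohomology of $\Of^+$ on open varieties. To our knowledge the three problems
have remained open. We solve them below.

Let $k$ be any field that is complete for a non-trivial non-archimedean absolute value.
For a non-empty set $\AC$ of $k$-rational hyperplanes of $\P^d$, put
\[
\Int(\AC)=\P^d_k\setminus\overline{\bigcup_{H\in\AC}H},
\]
the closure being taken in the Berkovich space. When $\AC$ is compact, as in \cite{Ju},
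the union is already closed. Let $\Of^{(r)}$ be the sheaf of functions of absolute value
$<r$, and let $\Of^{**}=1+\Of^{(1)}$. In the three theorems, $\Ff$ is any one of the
sheaves
\[
\Gm,\qquad \Of^{**},\qquad \Of^+,\qquad \Of^{(r)}\quad(r>0).
\]

\begin{theointro}\label{thA}
Suppose that $\Int(\AC)\neq\emptyset$. The following are equivalent:
\begin{enumerate}
\item $\AC$ is relatively compact in the space of $k$-rational hyperplanes;
\item $\han{i}(\Int(\AC)_L,\Ff)=0$ for all $i\geq1$ and all complete extensions $L$ of $k$.
\end{enumerate}
If $\AC$ is compact, the bounded functions on $\Int(\AC)_L$ are constant, and
$\Of^*(\Int(\AC)_L)/L^*$ is naturally isomorphic to the group
$\Z\llbracket\AC\rrbracket^0$ of $\Z$-valued measures on $\AC$ of total mass $0$.
\end{theointro}

\begin{remintro}
Junger's main theorem is the implication $1\Rightarrow2$ for $k$ finite over $\Q_p$; he
proves it for all the sheaves above except $\Of^+$. Theorem \ref{thA} settles the first
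two problems. In particular, Drinfeld's space over any local field is acyclic for $\Gm$
and for $\Of^+$.
\end{remintro}

Without compactness, the answer depends on the base field.

\begin{theointro}\label{thB}
Let $\AC$ be any non-empty set of $k$-rational hyperplanes. Let $U$ be a connected
component of $\Int(\AC)$ that has a $k$-point (this is automatic if $k$ is algebraically
closed).
\begin{enumerate}
\item $\han{i}(U,\Ff)=0$ for $i\geq2$.
\item If $k$ is spherically complete, then also $\han{1}(U,\Ff)=0$.
\item If $k$ has a countable dense subset and is not discretely valued, for instance if
$k=\C_p$, then $\han{1}(U,\Ff)=0$ if and only if $\AC$ is relatively compact.
\end{enumerate}
\end{theointro}

\begin{remintro}
For an open disc and $\Ff=\Gm$, points 2 and 3 go back to Lazard \cite{La}. Points 1 and
2 also hold for the complement of finitely many closed tubes (Example \ref{ex} and Theorem
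\ref{thstein}), which settles the third problem. Theorem \ref{thB} leaves two cases aside
when $\AC$ is not relatively compact: the components without a rational point, and the
group $\han{1}$ over a field that is neither spherically complete nor topologically
separable.
\end{remintro}

Both theorems are deduced from a statement about affinoids.

\begin{theointro}\label{thC}
Every finite intersection of translates of the closed unit polydisc under
$\mathrm{PGL}_{d+1}(k)$ is $\Ff$-acyclic.
\end{theointro}

We now outline the proofs. We call such an intersection a linear domain. The closed
tubular arrangements of \cite{Ju} are the special case where all the balls are complements
of tubes of the same thickness for the same norm. The fibrations of \cite{SS}, on which
\cite{Ju} relies, are tied to that case, and we do not use them.

For $\Of^+$ and $\Of^{(r)}$, the starting point is a theorem of Cartwright and Sturmfels
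\cite{CS}, which is used in \cite{CHSW} to show that Mustafin varieties have reduced special
fibre. It gives explicit generators for the bounded functions on a linear domain. We can
then cut a linear domain into pieces without changing its acyclicity, and reduce to the
polydisc, which was treated by Bartenwerfer and van der Put.

Kerz, Saito and Tamme \cite[\S2]{KST} showed how to pass from additive to multiplicative
coefficients in degree $1$ without a logarithm. To reach the higher degrees we project away
one coordinate at a time, as in \cite{vdP}. The fibres of a linear domain are again linear
domains, and a line has cohomological dimension $1$. Vanishing in degree $1$ over all
fields therefore implies vanishing in all degrees.

The quotient $\Gm/\Of^{**}$ is pushed forward to a space of seminorms, which plays the role
of the Bruhat--Tits building in de Shalit's work \cite{dS}. There it is built from constant
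sheaves on sets that are tropically convex in the sense of \cite{DS}, and hence
contractible.

Finally, we exhaust the components of $\Int(\AC)$ by linear domains and compute a derived
limit. For compact $\AC$ we follow the scheme of \cite{Ju}; the estimate that it requires
is immediate from our generators.

\subsection*{Notation and conventions}

We write $\OC_k$, $\mG_k$ and $\kappa$ for the valuation ring of $k$, its maximal ideal and
its residue field, and we fix $\varpi\in\mG_k\setminus\{0\}$. Extensions of $k$ are complete
valued fields. Let $\Gamma$ be the group of $r>0$ such that $r^n\in|k^*|$ for some
$n\geq1$ invertible in $\kappa$. It is dense in $\R_{>0}$. Norms and seminorms are
ultrametric.

Affinoids are strict, except in Lemma \ref{dimone}, and $\|\cdot\|_X$ is the supremum norm
on $X$. We write $\han{*}(X,-)$ for cohomology in the admissible topology, or equivalently
on the adic space of $X$. A space is acyclic for a sheaf if this cohomology vanishes in
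positive degrees. Points and topological notions refer to the Berkovich space $|X|$ unless
we say otherwise. On compact spaces we freely use proper base change, homotopy invariance
for constant coefficients, and the compatibility of cohomology with filtered colimits of
sheaves and with filtered intersections of closed subsets. Compact subsets of the affine
line have cohomological dimension at most $1$ \cite[\S3.2]{Be}. A connected space with a
$k$-point stays connected over every extension of $k$ \cite[\S3.2]{Co}.

A \emph{cut} of an affinoid $Y$ is a covering by $Y(|f|\leq1)$ and $Y(|f|\geq1)$, where
$f\in\Of(Y)$. A \emph{principal} subset is one of the form $Y_g=Y(|g|=1)$ with
$g\in\Of^+(Y)$. For a projective system $(M_n)_{n\geq0}$, the group $\rlim M_n$ is the
cokernel of $(y_n)\mapsto(y_n-y_{n+1})$ on $\prod M_n$. This functor is right exact.

\section{The space of hyperplanes}

Let $V$ be the space of linear forms in $z_0,\dots,z_d$, with the maximum norm on the
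coefficients, and put $\|z\|=\max|z_j|$. Let $\HC$ be the set of $k$-rational hyperplanes.
Each $H\in\HC$ has an equation $\ell_H$ of norm $1$. The distance
$\inf_{|c|=1}\|\ell_H-c\ell_{H'}\|$ makes $\HC$ complete. So a subset of $\HC$ is relatively
compact exactly when it is totally bounded, and this property does not change when $k$ is
extended. For $\AC\subset\HC$ compact and non-empty, and for $n\geq0$, put
\[
X_n(\AC)=\{z\in\P^d:\ |\ell_H(z)|\geq|\varpi|^n\|z\|\text{ for all }H\in\AC\}.
\]
The condition attached to $H$ is unchanged if $\ell_H$ is moved by less than $|\varpi|^n$,
so finitely many $H$ suffice. Hence $X_n(\AC)$ lies in the interior of $X_{n+1}(\AC)$. It
contains the Gauss point.

\begin{lem}\label{basic}
\begin{enumerate}
\item $\Int(\AC)=\Int(\overline{\AC})$, where $\overline{\AC}$ is the closure of $\AC$ in $\HC$.
\item The formation of $\Int(\AC)$ commutes with finite extensions of $k$.
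\item If $\AC$ is compact, then
$\Int(\AC)=\P^d\setminus\bigcup_{H\in\AC}H=\bigcup_nX_n(\AC)$, and its formation commutes
with all extensions of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H_n\to H$, then $H_n=g_nH$ with $g_n\to1$ in $\mathrm{GL}_{d+1}(k)$, and $g_nz\to z$
for every point $z$. This gives 1. Point 2 holds because $\P^d_{k'}\to\P^d_k$ is open for
$k'/k$ finite. For 3, let $z$ lie on no $H\in\AC$. The continuous function
$H\mapsto|\ell_H(z)|/\|z\|$ has a positive minimum on $\AC$, so $z$ lies in the open set
$\bigcup X_n(\AC)$.
\end{proof}

\section{Geometry of linear domains}

\subsection{Definitions and examples}

\begin{defi}
A \emph{ball} is a subset $\{|v_j|\leq r_j|\ell|,\ 1\leq j\leq d\}$ of $\P^d$, where
$(\ell,v_1,\dots,v_d)$ is a basis of $V$ and $r_j\in\Gamma$. We call $\ell$ its
\emph{denominator}. The ball is \emph{split} if all $r_j$ lie in $|k^*|$. In that case we
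scale the $v_j$ so that $r_j=1$, and we call the $v_j/\ell$ its \emph{coordinates}.

A \emph{(split) linear domain} is an intersection of $n\geq1$ (split) balls, or the empty
set. A \emph{linear Stein space} is an open subset $U=\bigcup_{n\geq0}X_n$ of $\P^d$, where
the $X_n$ are non-empty linear domains and $X_n$ lies in the interior of $X_{n+1}$.
\end{defi}

Linear domains are smooth affinoids. We allow non-split balls in order to exhaust open
sets when $k$ is discretely valued.

\begin{ex}\label{ex}
Products of closed discs and annuli with radii in $\Gamma$ are linear domains. For
$\varepsilon\in\Gamma$ with $\varepsilon\leq1$, the set $\{|\ell_H|\geq\varepsilon\|z\|\}$
is the ball $\{|v_j|\leq\varepsilon^{-1}|\ell_H|\}$, where $(\ell_H,v_1,\dots,v_d)$ is an
orthonormal basis of $V$. So for compact $\AC$ the $X_n(\AC)$ are split linear domains,
and $\Int(\AC)$ is a linear Stein space. The open tubular arrangements
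$\{|\ell_{H_i}|>\varepsilon\|z\|,\ 1\leq i\leq m\}$ of \cite{Ju}, with $\varepsilon<1$, are
linear Stein spaces as well, since $\Gamma$ is dense.
\end{ex}

\begin{lem}\label{stable}
\begin{enumerate}
\item Let $X$ be a linear domain, $v,m\in V$ and $r\in\Gamma$. If $m$ has no zero on $X$,
then $X\cap\{|v|\leq r|m|\}$ is a linear domain.
\item If $\ell,v_1,\dots,v_n$ span $V$ and $r_j\in\Gamma$, then
$\{|v_j|\leq r_j|\ell|,\ 1\leq j\leq n\}$ is a linear domain. In particular, a linear domain
meets every $k$-rational linear subspace in a linear domain of that subspace.
\end{enumerate}
The same holds for split domains, with $|k^*|$ in place of $\Gamma$.
\end{lem}

\begin{proof}
In 1, if $v\in km$ the set is $X$ or empty. Otherwise, complete $(m,v)$ to a basis and take
the other radii so large that the new conditions hold on $X$. In 2, the set is empty if
$\ell=0$. Otherwise some of the $v_j$ complete $\ell$ to a basis and define a ball, and we
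apply 1 to the remaining ones.
\end{proof}

\begin{defi}
Let $X$ be a non-empty linear domain. Two forms $\ell,\ell'\in V$ without zeros on $X$
\emph{lie in the same hole} of $X$ if $\ell/\ell'\in k^*\Of^{**}(X)$. We write $\Pi(X)$ for
the set of holes, and $\Z[\Pi(X)]^0$ for the degree $0$ part of the free abelian group on it.
\end{defi}

\subsection{A Schwarz lemma}\label{secschwarz}

Let $o$ be a $k$-point of $\P^d$, and let $W\subset V$ be the space of forms that vanish at
$o$. For $\ell\in V\setminus W$ and a norm $N$ on $W$, put
\[
B(\ell,N)=\{z\in\P^d:\ |v(z)|\leq N(v)|\ell(z)|\text{ for all }v\in W\}.
\]
The form $\ell$ has no zero on this set. If $N$ has an orthogonal basis with norms in
$\Gamma$, then $B(\ell,N)$ is a ball. Every ball containing $o$ arises in this way, as one
sees on replacing $v_j$ by $v_j-(v_j/\ell)(o)\,\ell$.

\begin{lem}\label{schwarz}
Let $Z$ be a connected finite union of affinoid domains, containing $o$ and contained in the
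interior of $B(\ell,N)$. Then $Z\subset B(\ell,\theta N)$ for some $\theta<1$.
\end{lem}

\begin{proof}
Let $L$ be a spherically complete, algebraically closed extension with $|L^*|=\R_{>0}$. The
tensor product norm on $W\otimes L$ has an orthonormal basis, so $B(\ell,N)_L$ is a closed
unit polydisc centred at $o$. Its interior is the disjoint union of the open unit polydiscs
centred at its $L$-points \cite[\S2.5]{Be}. Being connected, $Z_L$ lies in the one centred at
$o$. Being compact, it lies in a polydisc of radius $\theta<1$.
\end{proof}

\section{Statements and strategy}

We shall prove the following three results. The first contains Theorem \ref{thC}.

\begin{theo}\label{thlin}
Let $X=B_1\cap\dots\cap B_n$ be a non-empty linear domain.
\begin{enumerate}
\item $X$ is acyclic for $\Of^+$ and for every $\Of^{(r)}$.
\item $X$ is acyclic for $\Of^{**}$.
\item $X$ is connected and acyclic for $\Gm$. Every hole of $X$ contains the denominator of
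some $B_i$, and the ratios of linear forms give an isomorphism
$\Z[\Pi(X)]^0\simeq\Of^*(X)/k^*\Of^{**}(X)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thstein}
Let $U=\bigcup X_n$ be a linear Stein space, and let $\Ff$ be one of $\Gm$, $\Of^{**}$,
$\Of^+$, $\Of^{(r)}$. Then $\han{i}(U,\Ff)=0$ for $i\geq2$, and
$\han{1}(U,\Ff)=\rlim\Ff(X_n)$. This last group vanishes if $k$ is spherically complete.
\end{theo}

\begin{theo}\label{thexh}
For every non-empty $\AC\subset\HC$, each connected component of $\Int(\AC)$ that has a
$k$-point is a linear Stein space.
\end{theo}

The three points of Theorem \ref{thlin} are proved, for all fields at once, in Sections
\ref{secadd}, \ref{secone} and \ref{secgm}. Section \ref{seclim} proves Theorems
\ref{thstein} and \ref{thexh}, and deduces Theorems \ref{thA} and \ref{thB}. Besides the
foundations of rigid geometry, we rely on two results.

\begin{theo}[Bartenwerfer, van der Put]\label{bart}
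\begin{enumerate}
\item The closed unit polydisc of any dimension over $k$ is acyclic for every $\Of^{(r)}$
\cite{Ba2}, \cite[Theorem 3.15]{vdP}, and for $\Of^+$ \cite{Ba3}.
\item Let $Y$ be a smooth affinoid, and let $\Mf$ be an $\Of^+$-module that is isomorphic to
$\Of^{(1)}$ on each member of a finite affinoid covering. Then $\han{1}(Y,\Mf)$ is killed by
a non-zero element of $\OC_k$.
\end{enumerate}
\end{theo}

Point 2 is due to Bartenwerfer \cite{Ba1} for $\Mf=\Of^{(1)}$. It is proved in
\cite[\S1]{KST} for all ``weakly locally free'' modules, which include those above.

\begin{theo}[{Cartwright--Sturmfels \cite[Theorem 2.1]{CS}}]\label{cs}
Let $\kappa$ be a field. Grade $S=\kappa[T_{ij}:1\leq i\leq n,\ 0\leq j\leq d]$ by $\N^n$,
giving $T_{ij}$ the $i$-th basis vector as its degree. Let $I$ be a homogeneous ideal such
that $\dim(S/I)_a=\binom{a_1+\dots+a_n+d}{d}$ for all $a\in\N^n$. Then $S/I$ is reduced.
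\end{theo}

\section{Analytic cohomology with coefficients in
\texorpdfstring{$\Of^+$ and $\Of^{(r)}$}{O+ and O(r)}}\label{secadd}

In this section $\Ff$ is $\Of^+$ or $\Of^{(r)}$, and ``acyclic'' means $\Ff$-acyclic.

\subsection{Bounded functions}

\begin{prop}\label{gen}
Let $X=B_1\cap\dots\cap B_n$, where $B_i$ is a split ball with coordinates
$t_{ij}=v_{ij}/\ell_i$. Every element of $\Of^+(X)$ is a restricted power series in the
$t_{ij}$ with coefficients in $\OC_k$, and $\|\cdot\|_X$ takes its values in $|k|$.
\end{prop}

\begin{proof}
Let $M_i\subset V$ be the lattice with basis $\ell_i,v_{i1},\dots,v_{id}$. Consider the
graded ring
\[
R=\bigoplus_{a\in\N^n}R_a,\qquad
R_a=M_1^{a_1}\cdots M_n^{a_n}\subset\mathrm{Sym}^{a_1+\dots+a_n}V.
\]
The $\OC_k$-module $R_a$ is finitely generated and torsion-free, and it spans the symmetric
power. So it is free of rank $\binom{a_1+\dots+a_n+d}{d}$. By Theorem \ref{cs},
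$R\otimes\kappa$ is reduced.

The ring $A=\OC_k[t_{ij}]\subset k(\P^d)$ is the degree $0$ part of the localisation of $R$
at the elements $\ell_i\in M_i$. Hence $A\otimes\kappa$ is reduced. Moreover $A\otimes k$ is
the coordinate ring of $\{\ell_1\cdots\ell_n\neq0\}$, and $X$ is the locus in this variety
where all $|t_{ij}|\leq1$. Thus $\Of(X)=\widehat A\otimes k$, where the $\varpi$-adic
completion $\widehat A$ is a torsion-free quotient of $\OC_k\langle T_{ij}\rangle$.

Ideals of Tate algebras are strictly closed \cite[\S5.2.7]{BGR}. So the quotient norm on
$\Of(X)$ takes its values in $|k|$ and has unit ball $\widehat A$. It is power-multiplicative
because $\widehat A\otimes\kappa=A\otimes\kappa$ is reduced. It is therefore the supremum
norm.
\end{proof}

\subsection{Principal subsets and cuts}

\begin{lem}\label{principal}
Let $Y$ be a reduced affinoid and $g\in\Of^+(Y)$. Then
$\han{i}(Y_g,\Ff)=\han{i}(Y,\Ff)[1/g]$ for $i\geq1$. Hence a principal subset of an acyclic
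$Y$ is acyclic, and $Y$ is acyclic if it is a finite union of acyclic principal subsets.
\end{lem}

\begin{proof}
For an affinoid $U\subset Y$ put $Q(U)=\Of(U)/\Ff(U)$. The map $Q(U)[1/g]\to Q(U_g)$ is onto,
because $\Of(U)[1/g]$ is dense in $\Of(U_g)$. To see that it is injective, let $h\in\Of(U)$
restrict to an element of $\Ff(U_g)$. Each of the finitely many Shilov points of $U$ either
lies in $U_g$ or satisfies $|g|<1$. So $g^mh\in\Ff(U)$ for large $m$.

Let $j:Y_g\to Y$ be the inclusion of adic spaces. For any abelian sheaf, the stalk of
$\rr^ij_*$ at $y$ is the cohomology of the set of generisations of $y$ that lie in $Y_g$.
This set is spectral and totally ordered by specialisation. So it is empty or has a unique
closed point, and $\rr^ij_*=0$ for $i>0$.

Put $\Qf=\Of/\Ff$. As $j_*$ is exact, $j_*j^*\Qf$ is the sheaf associated with
$U\mapsto Q(U_g)$, which is $\Qf[1/g]$. Since $Y$ is quasi-compact and separated, we get
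$\han{i}(Y_g,\Qf)=\han{i}(Y,\Qf)[1/g]$ for all $i\geq0$. By Tate's acyclicity theorem,
$\han{1}(Y,\Ff)$ is the cokernel of $Q(Y)\to\Qf(Y)$, and $\han{i}(Y,\Ff)=\han{i-1}(Y,\Qf)$
for $i\geq2$. The same holds for $Y_g$, and the formula follows.

Finally, if $Y=\bigcup Y_{g_a}$, then the $g_a$ generate the unit ideal in the reduction of
$Y$, and hence in $\Of^+(Y)$. This gives the last assertion.
\end{proof}

\begin{lem}\label{cut}
Let $Y$ be a reduced affinoid and $f\in\Of(Y)$. Let $Y_\leq$, $Y_\geq$ and $Y_=$ be the loci
$|f|\leq1$, $|f|\geq1$ and $|f|=1$.
\begin{enumerate}
\item If $Y$ and $Y_=$ are acyclic, so are $Y_\leq$ and $Y_\geq$.
\item Suppose that $Y$ is a split linear domain and $f=v/m$, where $v,m\in V$ have no zero on
$Y$. If $Y_\leq$ and $Y_\geq$ are acyclic, so is $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Point 1 follows from the Mayer--Vietoris sequence. In 2, $Y_=$ is principal in $Y_\leq$, so it
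is acyclic. By the same sequence, it remains to show that
$\Ff(Y_=)=\Ff(Y_\leq)+\Ff(Y_\geq)$. We may assume that $f$ is not constant. Choose a basis
$(m,v,w_2,\dots,w_d)$ with the $w_j$ so small that $w_j/m$ and $w_j/v$ lie in $\Of^+(Y)$. Then
$Y_=$ is the intersection of $Y$ with the two balls whose coordinates are $(f,w_j/m)$ and
$(f^{-1},w_j/v)$. By Proposition \ref{gen}, every element of $\Of^+(Y_=)$ is a series
$\sum_{n\in\Z}a_nf^n$ with $a_n\in\Of^+(Y)$ tending to $0$. We separate the terms with
$n\geq0$ from the others. The case of $\Of^{(r)}$ follows, because every element of
$\Of^{(r)}(Y_=)$ is $ch$ with $c\in k$, $|c|<r$ and $h\in\Of^+(Y_=)$.
\end{proof}

\subsection{Cohomology of diagonal domains}

A \emph{diagonal domain} of $\P^e$, for homogeneous coordinates $x_0,\dots,x_e$, is a set
\[
Y=\{|x_i|\leq r_{ij}|x_j|:\ 0\leq i\leq e,\ j\in J\},
\]
where $J\subset\{0,\dots,e\}$ is non-empty and $r_{ij}\in|k^*|$. The $x_j$ with $j\in J$ have no
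zero on $Y$. Let $\Sb=\{|t|=1\}$ be the unit circle.

\begin{prop}\label{diag}
For every diagonal domain $Y$ and every $m\geq0$, the affinoid $Y\times\Sb^m$ is acyclic.
\end{prop}

\begin{proof}
We may assume that $Y\neq\emptyset$ and $0\in J$. Let $Y_0$ be the polydisc
$\{|x_i|\leq r_{i0}|x_0|\}$. Then $Y_0\times\Sb^m$ is principal in a polydisc, so it is
acyclic by Theorem \ref{bart} and Lemma \ref{principal}. This settles the case $e=0$, and we
argue by induction on $e$.

We pass from $Y_0$ to $Y$ by imposing the inequalities with $i\neq j$ one at a time, starting
with those for which $i=0$. Every intermediate set is diagonal. Each step replaces a diagonal
domain $Y'$, with index set $J'$, by one half of its cut along a function $f=cx_a/x_b$, where
$c\in k^*$, $b\in J'$ and $a\neq b$.

Forgetting $x_a$ and recording $f$ gives an isomorphism $Y'(|f|=1)\simeq Y''\times\Sb$. Here
$Y''\subset\P^{e-1}$ is the diagonal domain obtained by substituting $|x_b/c|$ for $|x_a|$ in
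the inequalities of $Y'$. By induction, $Y'(|f|=1)\times\Sb^m$ is acyclic. So each step
preserves acyclicity, by Lemma \ref{cut}(1).
\end{proof}

\subsection{Cohomology of linear domains}

\begin{prop}\label{split}
Every split linear domain $X$ is acyclic.
\end{prop}

\begin{proof}
\emph{Step 1: making all the forms invertible.} With the notation of Proposition \ref{gen},
$X$ is covered by the principal subsets $X_g$ with $g=\prod(t_{ij}-\epsilon_{ij})$ and
$\epsilon_{ij}\in\{0,1\}$. Such a subset is defined by the equalities
$|v_{ij}-\epsilon_{ij}\ell_i|=|\ell_i|$, and none of the forms involved vanishes on it. By
Lemma \ref{principal}, and after adding redundant inequalities, we may therefore assume that
\begin{equation}\label{eqE}
X=\{|e|\leq r_{e,e'}|e'|\text{ for all }e,e'\in E\},\qquad r_{e,e'}\in|k^*|,
\end{equation}
for a finite set $E$ that spans $V$. Any set of the shape \eqref{eqE} is a split linear domain
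by Lemma \ref{stable}, and no $e\in E$ vanishes on it.

\emph{Step 2: cutting.} For each basis $x=(x_0,\dots,x_d)$ of $V$ contained in $E$ and each
$e\in E$, write $e=\sum_jc_{e,j}x_j$. Let $\Phi$ be the finite set of all non-zero functions
$c_{e,j}x_j/e$, for all $x$, $e$ and $j$. Cuts along elements of $\Phi$ preserve the shape
\eqref{eqE}. By Lemma \ref{cut}(2), we may assume that for each $f\in\Phi$, either $f$ or
$1/f$ lies in $\Of^+(X)$.

\emph{Step 3: a principal covering.} Fix such a basis $x$. Let $\sigma$ be a choice, for each
$e\in E$, of one non-zero term $e^\sigma=c_{e,j}x_j$ of its expansion. Put
\[
X_{x,\sigma}=X\cap\{|c_{e,j}x_j|\leq|e|\leq|e^\sigma|\text{ for all }e,j\}.
\]
By Step 2, each of these inequalities either holds on all of $X$ or defines a principal
subset. So $X_{x,\sigma}$ is principal in $X$.

These sets cover $X$. Indeed, given $z\in X$, choose the basis $x\subset E$ that minimises
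$\prod_j|x_j(z)|/|\det x|$. If $c_{e,j}\neq0$, replacing $x_j$ by $e$ multiplies this quantity
by $|e(z)|/|c_{e,j}x_j(z)|$. Hence $|c_{e,j}x_j(z)|\leq|e(z)|$ for all $e$ and $j$. By the
ultrametric inequality, for each $e$ equality holds for some $j$.

\emph{Step 4.} Let $Y$ be the diagonal domain, for the coordinates $x$, defined by the
inequalities $|c_{e,j}x_j|\leq|e^\sigma|$ and $|e^\sigma|\leq r_{e,e'}|e'^\sigma|$. (Note that
$x_j^\sigma=x_j$.) Each $e/e^\sigma$ lies in $\Of^+(Y)$, and $X_{x,\sigma}=Y_g$ for
$g=\prod_ee/e^\sigma$. By Proposition \ref{diag} and Lemma \ref{principal}, every
$X_{x,\sigma}$ is acyclic, and hence so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlin}(1)]
If $r\in\Gamma$ has order $m$ modulo $|k^*|$ and $r^m=|c|$ with $c\in k$, then $k(c^{1/m})$
has degree $m$, and $m$ is invertible in $\kappa$. Repeating this, we find an extension $k'/k$,
of degree $N$ invertible in $\kappa$, over which $X$ is split. Let $p:X_{k'}\to X$ be the
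projection. The map $N^{-1}\mathrm{Tr}$ makes $\Ff$ a direct summand of $p_*\Ff$. By
Proposition \ref{split}, it is enough to prove that $\rr^ip_*\Ff=0$ for $i>0$.

Let $y$ be a point of the adic space of $X$, with residue field $k(y)$. Let $U\ni y$ be an
affinoid open subset and let $\xi\in\han{i}(U_{k'},\Ff)$. There are
$h_1,\dots,h_s\in\Of(U_{k'})$ without common zero such that $\xi$ vanishes on each rational
domain $U_a=\{|h_b|\leq|h_a|\text{ for all }b\}$.

The ring $k(y)\otimes k'$ is a finite product of fields. The valuation of $y$ has finitely
many extensions to each of them, and a finite intersection of valuation rings of a field is a
B\'ezout domain \cite[Theorem 107]{Ka}. So there is a unit $h$ of $k(y)\otimes k'$ such that
$\max_a|h_a|=|h|$ at every point above $y$. After shrinking $U$, the element $h$ lifts to a
unit on $U_{k'}$. As $p$ is closed, we may also assume that $\max_a|h_a/h|=1$ on all of
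$U_{k'}$. The $U_a$ are now principal subsets, so $\xi=0$ by the formula of Lemma
\ref{principal}.
\end{proof}

\section{Analytic cohomology with coefficients in
\texorpdfstring{$\Of^{**}$}{O**}}\label{secone}

\subsection{Degree one}

\begin{lem}\label{hone}
For every linear domain $X$ we have $\han{1}(X,\Of^{**})=0$.
\end{lem}

\begin{proof}
Represent a class by a cocycle $(u_{ab})$ on a finite affinoid covering $(U_a)$, and choose
$0<\theta<1$ with $\|u_{ab}-1\|\leq\theta$ for all $a,b$. Let $\Lf$ be the line bundle with
local generators $e_a=u_{ab}e_b$. Let $\Lf^{(r)}\subset\Lf$ be the subsheaf equal to
$\Of^{(r)}e_a$ on $U_a$. Then
$\Lf^{(r)}/\Lf^{(\theta r)}\simeq\Of^{(r)}/\Of^{(\theta r)}$, and this sheaf is acyclic by
Theorem \ref{thlin}(1). So $\han{1}(X,\Lf^{(\theta^n)})\to\han{1}(X,\Lf^{(1)})$ is onto for all
$n$. It follows that $\han{1}(X,\Lf^{(1)})$ is divisible by every non-zero element of $\OC_k$.
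By Theorem \ref{bart}(2) it is zero.

The $e_a$ glue to a section of $\Lf/\Lf^{(1)}$, which therefore lifts to some $e\in\Lf(X)$.
The functions $e/e_a\in\Of^{**}(U_a)$ trivialise the cocycle.
\end{proof}

\subsection{Higher degrees}

In the next two lemmas, $\Gf$ is $\Of^{**}$ or $\Gm$. We write $\Hf(s)$ for the completed
residue field of a point $s$.

\begin{lem}\label{spread}
Let $p:Y\to S$ be a morphism of affinoids and let $s\in|S|$. If a class in $\han{1}(Y,\Gf)$
vanishes on the fibre $Y_s$, then it vanishes on $p^{-1}(S')$ for some affinoid neighbourhood
$S'$ of $s$.
\end{lem}

\begin{proof}
As above, the class is given by a line bundle $\Lf$ with generators $e_a$ on a finite affinoid
covering $(U_a)$. A trivialisation is a section $e$ such that $|e/e_a-1|<1$ on each $U_a$ if
$\Gf=\Of^{**}$, and such that $|e/e_a|>0$ on each $U_a$ if $\Gf=\Gm$. These conditions define
a non-empty open subset of $\Lf(Y_s)$. By Kiehl's theorem,
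$\Lf(Y_s)=\Lf(Y)\widehat\otimes_{\Of(S)}\Hf(s)$, so the images of the $\Lf(p^{-1}(S'))$ have
dense union in it. We can therefore choose $e\in\Lf(p^{-1}(S'))$ that satisfies the
conditions on $Y_s$. The locus where they fail is compact, and its image in $S'$ avoids $s$.
It remains to shrink $S'$.
\end{proof}

\begin{lem}\label{berk}
For every affinoid $X$ we have $\han{*}(X,\Gf)=\hh^*(|X|,\Gf)$.
\end{lem}

\begin{proof}
Fix $z\in|X|$. For an affinoid subdomain $Y\subset X$, put
$h^i(Y)=\varinjlim_U\han{i}(Y\cap U,\Gf)$, where $U$ runs over the affinoid neighbourhoods of
$z$ in $|X|$. The groups $h^i(X)$ are the stalks at $z$ of the higher direct images of $\Gf$ on
$|X|$. We show by induction on $i\geq1$ that $h^i(Y)=0$ for all $Y$.

For $i=1$, apply Lemma \ref{spread} to $Y\cap U\to X$, whose fibre at $z$ is empty or a point.
Let $i\geq2$. By Mayer--Vietoris and the induction hypothesis, the map
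$h^i(Y)\to h^i(Y_\leq)\oplus h^i(Y_\geq)$ is injective for every cut of every $Y$. A class in
$\han{i}(Y\cap U,\Gf)$ vanishes on the members of a finite affinoid covering of $Y\cap U$.
Such a covering has a refinement obtained by finitely many successive cuts
\cite[\S8.2.2]{BGR}. So the class is zero in $h^i(Y\cap U)=h^i(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlin}(2)]
The domain $X$ lies in the affine space $\A^d$ where the denominator of $B_1$ does not vanish.
Let $p_j:|X|\to|\A^j|$ be the projection on the first $j$ coordinates. Its fibre at $s$ is a
linear domain over $\Hf(s)$, by Lemma \ref{stable}. Lemmas \ref{hone}, \ref{spread} and
\ref{berk} now give $\rr^1p_{j*}\Of^{**}=0$ for all $j$.

We show by descending induction on $j$ that $\rr^ip_{j*}\Of^{**}=0$ for all $i>0$. This is
clear for the closed embedding $p_d$. Suppose that it holds for $j\geq1$, and let
$\pi:|\A^j|\to|\A^{j-1}|$ be the projection. Then
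\[
\rr^ip_{j-1\,*}\Of^{**}=\rr^i\pi_*(p_{j*}\Of^{**}).
\]
The sheaf $p_{j*}\Of^{**}$ has compact support and the fibres of $\pi$ are affine lines. So
the right side vanishes for $i\geq2$, by proper base change. The left side vanishes for
$i=1$, as we have just seen. The case $j=0$ and Lemma \ref{berk} give the result.
\end{proof}

\section{Analytic cohomology with coefficients in
\texorpdfstring{$\Gm$}{Gm}}\label{secgm}

In this section all sheaves and cohomology groups are taken on topological spaces. On a
Berkovich space put $\Rf=\Gm/\Of^{**}$, and for a complete field $K$ put
$\Rf(K)=K^*/(1+\mG_K)$. The stalk of $\Rf$ at $z$ is $\Rf(\Hf(z))$. So the formation of $\Rf$
commutes with restriction to affinoid domains and to the fibres of $\A^j\to\A^{j-1}$.

\subsection{The case of dimension one}

\begin{lem}\label{dimone}
Let $K$ be an extension of $k$, $a_0\in K$ and $\rho\in\R_{>0}$. Let $I\subset K$ be a finite
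set, possibly empty, such that $|a-a_0|\leq\rho$ for $a\in I$ and $|a-b|=\rho$ for distinct
$a,b\in I$. Put
\[
F=\{|t-a_0|\leq\rho\text{ and }|t-a|=\rho\text{ for all }a\in I\}\subset|\A^1_K|.
\]
Then $F$ is contractible, $\hh^i(F,\Rf)=0$ for $i>0$, and
$\hh^0(F,\Rf)=\Rf(K)\times\prod_{a\in I}(t-a)^{\Z}$.
\end{lem}

\begin{proof}
It is classical that $F$ contracts onto its maximal point $\eta$ and that $\Of(F)$ is a
principal ideal ring. So $\hh^1(F,\Gm)=0$. As $F$ has cohomological dimension at most $1$,
we get $\hh^i(F,\Rf)=0$ for $i>0$.

Let $\sigma\in\hh^0(F,\Rf)$, and choose an extension $L/K$ with $\rho\in|L^*|$. Then $F_L$ is
a linear domain, so the pullback $\sigma_L$ is the class of a unit, by Lemmas \ref{hone} and
\ref{berk}. The reduction of $F_L$ is an affine line with one rational point removed for each
$a\in I$. Hence $\sigma_L=c\prod(t-a)^{n_a}$ for unique $n_a\in\Z$ and a unique class
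$c\in\Rf(L)$. After dividing, we may assume that $\sigma_L=c$.

Represent the germ of $\sigma$ at $\eta$ by $P/Q$, with $P,Q\in K[t]$. Then $|P-cQ|<|P|$ at the
maximal point of $F_L$. Expand $P$ and $Q$ in powers of $t-a_0$, and choose $n$ such that
$|P_n|\rho^n$ is maximal. We get $|P_n-cQ_n|<|P_n|$, so $c\in\Rf(K)$. Finally $\sigma=c$,
because $F_L\to F$ is onto and pullback is injective on the stalks of $\Rf$.
\end{proof}

\subsection{Cohomology of the fibres over the space of seminorms}

Fix a non-zero form $\ell_1$. Dividing by $\ell_1$ identifies $V$ with the space of affine
functions on $\A^d=\{\ell_1\neq0\}$. Let $\NC$ be the space of seminorms $\nu$ on $V$ with
$\nu(1)=1$, with the topology of pointwise convergence. The map
\[
\tau:|\A^d|\to\NC,\qquad \tau(z)(v)=|v(z)|,
\]
is continuous, and its fibres $F_\nu$ are compact. Write $v\sim_\nu w$ if $\nu(v-cw)<\nu(v)$
for some $c\in k$. This is an equivalence relation on $\{v:\nu(v)\neq0\}$. Equivalent
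functions have the same image in $\hh^0(F_\nu,\Rf)/\Rf(k)$.

\begin{prop}\label{fibre}
For every $\nu\in\NC$, the fibre $F_\nu$ is non-empty and connected, and it has no higher
cohomology for constant sheaves or for $\Rf$. The group $\hh^0(F_\nu,\Rf)/\Rf(k)$ is free, with
basis the classes for $\sim_\nu$ other than the class of $1$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Write $V=V'\oplus kt$, where $t$ is the
last coordinate and $V'$ is the space of affine functions on $\A^{d-1}$. Let $\nu'$ be the
restriction of $\nu$ to $V'$, and let $\pi:F_\nu\to F_{\nu'}$ be the projection. For $a\in V'$
put $\rho(a)=\nu(t-a)$, and let $\rho=\inf_a\rho(a)$. The fibre of $\pi$ at $y$ is
\[
\{|t-a(y)|=\rho(a)\text{ for all }a\in V'\}\subset|\A^1_{\Hf(y)}|.
\]
Moreover $|a(y)-b(y)|=\nu(a-b)\leq\max(\rho(a),\rho(b))$, with equality if
$\rho(a)\neq\rho(b)$. There are two cases.

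Suppose first that $\rho$ is attained and positive. Let $I$ be a set of representatives of
$\{a:\rho(a)=\rho\}$ for the relation $\nu(a-b)<\rho$. The fibre is then
$\{|t-a(y)|=\rho\text{ for all }a\in I\}$, since the other conditions follow from these. It is
the filtered intersection of the sets of Lemma \ref{dimone} attached to the non-empty finite
subsets of $I$.

Otherwise put $I=\emptyset$. The fibre is then the intersection of the nested discs
$\{|t-a(y)|\leq s\}$, for $a\in V'$ and $s>\rho(a)$.

In both cases $I$ does not depend on $y$. Lemma \ref{dimone} and proper base change show that
$\rr\pi_*A=A$ for every constant sheaf $A$. They also show that the functions $t-a$, for
$a\in I$, define an isomorphism $\Rf\oplus\Z^{(I)}\simeq\rr\pi_*\Rf$. The induction hypothesis
now gives the first assertion, and
\[
\hh^0(F_\nu,\Rf)=\hh^0(F_{\nu'},\Rf)\times\bigoplus_{a\in I}(t-a)^{\Z}.
\]
It remains to see that every class for $\sim_\nu$ meets $V'$ or contains some $t-a$ with
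$a\in I$. If $\rho(a)>\rho$, choose $b$ with $\rho(b)<\rho(a)$; then $t-a\sim_\nu b-a\in V'$.
If $\rho(a)=\rho>0$, then $t-a\sim_\nu t-b$ for some $b\in I$.
\end{proof}

\subsection{Cohomology of linear domains}

\begin{lem}\label{convex}
Let $C\subset\NC$ be defined by a family of inequalities $\nu(v)\leq r\nu(w)$, with $v,w\in V$
and $r\geq0$. Then $C$ is closed, and it is empty or contractible.
\end{lem}

\begin{proof}
Closedness is clear. If $\nu,\nu'\in C$ and $0\leq s\leq1$, then $\max(\nu,s\nu')\in C$. Fix
$\nu_0\in C$. To contract $C$, follow $\max(\nu,s\nu_0)$ as $s$ goes from $0$ to $1$, and then
$\max(s\nu,\nu_0)$ as $s$ goes from $1$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlin}(3)]
Write $B_i=\{|v_{ij}|\leq r_{ij}|\ell_i|\}$. Let $C\subset\NC$ be defined by the inequalities
$\nu(v_{ij})\leq r_{ij}\nu(\ell_i)$. Those with $i=1$ show that $C$ is compact, and
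$|X|=\tau^{-1}(C)$. By Proposition \ref{fibre} and Lemma \ref{convex}, the map $\tau:|X|\to C$
is onto, $X$ is connected, and $\rr\tau_*\Rf=\tau_*\Rf$. Let $\Tf$ be the quotient of
$\tau_*\Rf$ by the constant sheaf $\Rf(k)$. As $C$ is contractible,
\begin{equation}\label{eqT}
\hh^0(|X|,\Rf)/\Rf(k)=\hh^0(C,\Tf),\qquad \hh^i(|X|,\Rf)=\hh^i(C,\Tf)\quad(i>0).
\end{equation}

\emph{Step 1: a resolution of $\Tf$.} Let $P$ be the set of lines $[v]$ of $V$. Let $\Mf$ be the
quotient of the constant sheaf $\Z^{(P)}$ on $C$ by the subsheaf generated by $[1]$ and by the
sections $[v]-[w]$ over the open sets $\{\nu:v\sim_\nu w\}$. The stalk $\Mf_\nu$ is free on the
classes for $\sim_\nu$ other than that of $1$, together with the lines on which $\nu$ vanishes.
Put $Z_v=\{\nu\in C:\nu(v)=0\}$. Sending $[v]$ to the unit section of $\Z_{Z_v}$ gives an exact
sequence
\begin{equation}\label{eqM}
0\to\Tf\to\Mf\to\bigoplus_{[v]\in P}\Z_{Z_v}\to0.
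\end{equation}
Indeed, both $\Tf$ and the kernel of the map on the right are generated by sections $[v]$ over
the open sets $C\setminus Z_v$. By Proposition \ref{fibre}, these generators satisfy the same
relations in every stalk.

\emph{Step 2: the cohomology of $\Mf$.} Let $w_0=1,w_1,\dots,w_m\in V$ span distinct lines, and
let $\Mf_i\subset\Mf$ be the subsheaf generated by $[w_0],\dots,[w_i]$. Then $\Mf_0=0$, and the
description of the stalks shows that $\Mf_i/\Mf_{i-1}=\Z_{C_i}$, where
\[
C_i=\{\nu\in C:\ \nu(w_i)\leq\nu(w_i-cw_j)\text{ for all }c\in k\text{ and }j<i\}.
\]
By Lemma \ref{convex}, $C_i$ is empty or contractible. By induction, $\Mf_m$ has no higher
cohomology, and $\hh^0(C,\Mf_m)$ is free on the $[w_i]$, $i\geq1$, for which
$C_i\neq\emptyset$. Passing to the colimit, $\Mf$ has no higher cohomology and
$\Z^{(P)}\to\hh^0(C,\Mf)$ is onto.

\emph{Step 3: acyclicity.} Each $Z_v$ is empty or contractible. So the last sheaf in
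\eqref{eqM} has no higher cohomology, and its group of sections is free on the $[v]$ with
$Z_v\neq\emptyset$. The group $\hh^0(C,\Mf)$ maps onto it. Hence $\Tf$ has no higher
cohomology, and $\hh^0(C,\Tf)$ is generated by the $[v]$ with $Z_v=\emptyset$, that is, by the
forms without zeros on $X$. By \eqref{eqT}, Theorem \ref{thlin}(2) and Lemma \ref{berk}, $X$ is
$\Gm$-acyclic and the map
\[
\Z[\Pi(X)]^0\to\Of^*(X)/k^*\Of^{**}(X)=\hh^0(C,\Tf)
\]
is onto.

\emph{Step 4: the holes.} For $w\in V$ without zeros on $X$, put $\mu_w(v)=\|v/w\|_X$. This
seminorm satisfies the inequalities that define $C$, so a multiple of it lies in $C$. If
$w_0=1,w_1,\dots,w_m$ lie in distinct holes, then $\|1-cw_j/w_i\|_X\geq1$ for $j\neq i$. So the
multiple of $\mu_{w_i}$ lies in $C_i$. By Step 2 the sections $[w_1],\dots,[w_m]$ are
independent, and the map above is injective.

Finally, let $w$ have no zero on $X$, and put $\bar\mu(v)=\inf_{c\in k}\mu_w(v-cw)$. Suppose
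that $\bar\mu(\ell_i)=\mu_w(\ell_i)$ for all $i$. Since $\bar\mu\leq\mu_w$, a multiple of
$\bar\mu$ then lies in $C$. It vanishes on $w$, which contradicts $Z_w=\emptyset$. So
$\mu_w(\ell_i-cw)<\mu_w(\ell_i)$ for some $i$ and $c$. This forces $\mu_w(\ell_i)=|c|$ and
$\ell_i/(cw)\in\Of^{**}(X)$. Thus $w$ lies in the hole of $\ell_i$.
\end{proof}

\section{Study of arbitrary arrangements}\label{seclim}

\subsection{Linear Stein spaces}

\begin{proof}[Proof of Theorem \ref{thstein}]
The $X_n$ form an admissible covering of $U$, so there are exact sequences
\[
0\to\rlim\han{i-1}(X_n,\Ff)\to\han{i}(U,\Ff)\to\varprojlim\han{i}(X_n,\Ff)\to0.
\]
The first two assertions follow from Theorem \ref{thlin}. That theorem also gives an exact
sequence of projective systems
\begin{equation}\label{equnits}
1\to k^*\Of^{**}(X_n)\to\Of^*(X_n)\to\Z[\Pi(X_n)]^0\to0.
\end{equation}
The system on the right satisfies the Mittag-Leffler condition, because the sets $\Pi(X_n)$
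are finite. The system on the left is a quotient of $k^*\times\Of^{**}(X_n)$. So, over any
field,
\begin{equation}\label{eqimp}
\rlim\Of^{**}(X_n)=0\ \Longrightarrow\ \rlim k^*\Of^{**}(X_n)=0\ \Longrightarrow\
\rlim\Of^*(X_n)=0.
\end{equation}

Now let $k$ be spherically complete. By \eqref{eqimp} we may assume that $\Ff\neq\Gm$. We use
a convexity argument of a kind found in \cite{Gr} and \cite{Sc}, together with three facts
about Banach spaces over $k$ \cite[\S12]{Sch}:
\begin{itemize}
\item the image of a bounded convex set under a completely continuous map has c-compact closure;
\item a continuous linear image of a c-compact convex set is c-compact and closed;
\item a decreasing sequence of non-empty c-compact convex sets has a common point.
\end{itemize}
The restriction $\Of(X_{n+1})\to\Of(X_n)$ is completely continuous, since $X_n$ lies in the
interior of $X_{n+1}$ \cite[\S2.5]{Be}. It is injective, since $X_{n+1}$ is smooth and
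connected. So the $G_n=\Ff(X_n)$ form a decreasing sequence of subgroups of $G_0$, and
$\rlim G_n$ is the cokernel of $G_0\to\varprojlim G_0/G_n$. We must show that every decreasing
sequence of cosets of the $G_n$ has a common point.

Let $\Ff=\Of^{**}$, and write the cosets as $u_nG_n$. The set $G_n$ is closed, bounded and
convex in $\Of(X_n)$. Let $K_n\subset G_n$ be the closure of $(u_{n+1}/u_n)G_{n+1}$ in
$\Of(X_n)$. It is convex and c-compact, and so is $u_nK_n\subset\Of(X_0)$. We have
$u_{n+1}G_{n+1}\subset u_nK_n\subset u_nG_n$. The sets $u_nK_n$ therefore decrease, and a
common point of them lies in every coset. For $\Of^+$ and $\Of^{(r)}$ the argument is the
same, with sums in place of products.
\end{proof}

\subsection{Compact arrangements}

\begin{proof}[Proof of Theorem \ref{thA}, except for $2\Rightarrow1$]
By Lemma \ref{basic}, we may assume that $\AC$ is compact and that $L=k$. Put $X_n=X_n(\AC)$.
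The balls that define $X_N$ have coordinates $\varpi^Nv_j/\ell_H$ with $H\in\AC$ and
$\|v_j\|=1$. On $X_n$ these are bounded by $|\varpi|^{N-n}$. By Proposition \ref{gen}, for every
$h\in\Of(X_N)$ there is a constant $c\in k$ with
\begin{equation}\label{eqcontr}
|c|\leq\|h\|_{X_N},\qquad \|h-c\|_{X_n}\leq|\varpi|^{N-n}\|h\|_{X_N}\quad\text{for all }n\leq N.
\end{equation}
Letting $N$ grow, we see that the bounded functions on $\Int(\AC)$ are constant.

Let $\Ff$ be $\Of^+$ or $\Of^{(r)}$. Let $h_N\in\Ff(X_N)$ for $N\geq0$, with constants $c_N$ as
in \eqref{eqcontr}. Then
\[
y_n=\sum_{N\geq n}(h_N-c_N)-\sum_{N<n}c_N
\]
converges in $\Ff(X_n)$, and $y_n-y_{n+1}=h_n$. Likewise, if $h_N\in\Of^{(1)}(X_N)$, then
\[
y_n=\prod_{N\geq n}\frac{1+h_N}{1+c_N}\ \prod_{N<n}\frac1{1+c_N}
\]
converges in $\Of^{**}(X_n)$, and $y_n/y_{n+1}=1+h_n$. With \eqref{eqimp} and Theorem
\ref{thstein}, this proves acyclicity for all four kinds of sheaves.

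An element of $\varprojlim k^*\Of^{**}(X_n)$ has constant absolute value, so it is constant.
The limit of \eqref{equnits} therefore gives
$\Of^*(\Int(\AC))/k^*=\varprojlim\Z[\Pi(X_n)]^0$. The map $\AC\to\Pi(X_n)$ is onto by Theorem
\ref{thlin}(3). It is locally constant, because $\ell_{H'}/\ell_H\in\Of^{**}(X_n)$ when
$\|\ell_{H'}-\ell_H\|<|\varpi|^n$. If $H$ and $H'$ have the same image for all $n$, then
$\ell_H/\ell_{H'}$ is constant and $H=H'$. Since $\AC$ is compact, it is homeomorphic to
$\varprojlim\Pi(X_n)$. Hence $\varprojlim\Z[\Pi(X_n)]^0=\Z\llbracket\AC\rrbracket^0$.
\end{proof}

\subsection{Exhaustion by linear domains}

\begin{lem}\label{finite}
Suppose that $k$ is algebraically closed. Let $Y$ be a connected reduced affinoid, and let
$E\subset\Of(Y)$ be a finite-dimensional subspace. Then $E\cap\Of^*(Y)$ has finite image in
$\Of^*(Y)/k^*\Of^{**}(Y)$.
\end{lem}

\begin{proof}
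For each irreducible component of the reduction $\widetilde Y$, choose a principal subset
$Y_g$ whose reduction $\widetilde Y_g$ is a normal dense open subset of that component. The
supremum norm of $Y_g$ is multiplicative, with values in $|k|$. So scaling and reducing
defines a homomorphism $u\mapsto u_g$ from $\Of^*(Y)$ to $\Of^*(\widetilde Y_g)/\kappa^*$.

The class $u_g$ is determined by its orders along the finitely many boundary divisors of a
normal projective compactification of $\widetilde Y_g$. For $u\in E$ it is represented in a
fixed $\kappa$-vector space of dimension at most $\dim E$, and on this space each order takes
finitely many values. So the units in $E$ give only finitely many families $(u_g)_g$.

It remains to show that $u\in k^*\Of^{**}(Y)$ when all $u_g$ are trivial. Scale $u$ so that
$\|u\|_Y=1$. Its reduction is then constant on each irreducible component of $\widetilde Y$.
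As $\widetilde Y$ is connected and reduced, this reduction is a non-zero constant.
\end{proof}

\begin{lem}\label{dini}
Let $(\psi_\alpha)$ be a downward directed family of norms on a finite-dimensional normed
$k$-vector space, with infimum $\psi$. For every $\varepsilon>0$ there is $\alpha$ with
$\psi_\alpha\leq\psi+\varepsilon\|\cdot\|$.
\end{lem}

\begin{proof}
The function $\psi$ is a seminorm. Choose $\eta>0$ with
$\eta\psi\leq\frac\varepsilon2\|\cdot\|$. Take a basis of the kernel of $\psi$, and add lifts
of an almost orthogonal basis of the quotient. This gives a basis $(e_j)$ with
$\max|c_j|\psi(e_j)\leq(1+\eta)\psi(\sum c_je_j)$. Given $\delta>0$, some $\alpha$ satisfies
$\psi_\alpha(e_j)\leq\psi(e_j)+\delta$ for all $j$. Then
$\psi_\alpha(\sum c_je_j)\leq(1+\eta)\psi(\sum c_je_j)+\delta\max|c_j|$, which is enough when
$\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thexh}]
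Let $U$ be the component and let $o\in U(k)$. We use the notation of \S\ref{secschwarz}. We
fix a vector representing $o$, and we identify each element of $\AC$ with its equation $\ell$
normalised by $\ell(o)=1$.

Let $\ZC$ be the directed set of connected finite unions of affinoid domains of $U$ that
contain $o$. Since $U$ is connected, each compact subset of $U$ lies in the interior of some
$Z\in\ZC$. For $Z\in\ZC$ and $\ell\in\AC$, define a norm on $W$ by $N_{Z,\ell}(v)=\|v/\ell\|_Z$.
Then $Z\subset B(\ell,N_{Z,\ell})$. Say that $\ell$ and $\ell'$ are in the same
\emph{$Z$-class} if $N_{Z,\ell}(\ell'-\ell)<1$, that is, if $\ell'/\ell\in\Of^{**}(Z)$. In that
case $N_{Z,\ell'}=N_{Z,\ell}$, and $\ell'$ has no zero on $B(\ell,N_{Z,\ell})$.

\emph{Step 1: there are finitely many $Z$-classes.} Over a completed algebraic closure, $Z$ is
connected and is a finite union of connected affinoids $Y_a$. Fix $\ell_0\in\AC$, and apply
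Lemma \ref{finite} to the functions $\ell/\ell_0$ on each $Y_a$. This divides $\AC$ into
finitely many subsets, within each of which $\ell'/\ell\in c_a\Of^{**}(Y_a)$ for all $a$ and
some constants $c_a$. As $Z$ is connected and $(\ell'/\ell)(o)=1$, we have $|c_a-1|<1$ for all
$a$. So each of these subsets lies in one $Z$-class.

\emph{Step 2: each $Z\in\ZC$ lies in a linear domain contained in $U$.} Choose $Z'\in\ZC$ with
$Z$ in its interior. By Lemma \ref{schwarz} and Step 1, there is $0<\theta<1$ such that
\begin{equation}\label{eqschwarz}
N_{Z,\ell}\leq\theta N_{Z',\ell}\quad\text{for all }\ell\in\AC.
\end{equation}
Let $\ell_1,\dots,\ell_m$ represent the $Z'$-classes. Using almost orthogonal bases and the
density of $\Gamma$, choose norms $N_i$ that have an orthogonal basis with norms in $\Gamma$,
and such that
\[
\theta N_{Z',\ell_i}\leq N_i\leq\theta^{1/2}N_{Z',\ell_i}.
\]
Put $X(Z)=\bigcap_iB(\ell_i,N_i)$. This linear domain contains $Z$. It lies in the interior of
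$\bigcap_iB(\ell_i,\theta^{-1/2}N_i)$, and no element of $\AC$ vanishes on that set. So
$X(Z)\subset\Int(\AC)$. As $X(Z)$ is connected by Theorem \ref{thlin}, it lies in $U$.

\emph{Step 3: $U$ is a countable union of compact sets.} Let $\Omega$ be the projective limit,
over $Z\in\ZC$, of the finite sets of $Z$-classes. An element $\xi\in\Omega$ gives a class
$\xi_Z\subset\AC$ and a norm $N_{Z,\xi}$ for each $Z$. Let $N^*_{Z,\xi}$ be the dual norm on
$W^*$, and fix a norm $\|\cdot\|$ on $W^*$.

Let $n\geq1$. By Lemma \ref{dini}, for each $\xi$ there is $Z(\xi)\in\ZC$ such that
\begin{equation}\label{eqdini}
N^*_{Z(\xi),\xi}\leq N^*_{Z',\xi}+\tfrac1n\|\cdot\|\quad\text{for all }Z'\in\ZC.
\end{equation}
Since $\Omega$ is compact, there is a finite set $\Omega_n\subset\Omega$ such that the classes
$\xi_{Z(\xi)}$, for $\xi\in\Omega_n$, cover $\AC$. Let $Z_n\in\ZC$ be the union of the
corresponding $Z(\xi)$. We claim that each $Z\in\ZC$ lies in $X(Z_n)$ for large $n$.

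Take $Z'$ as in \eqref{eqschwarz}. Only finitely many norms are involved there, so there is
$\varepsilon>0$ with $N^*_{Z',\xi}+\varepsilon\|\cdot\|\leq N^*_{Z,\xi}$ for all $\xi$. Let
$n\geq1/\varepsilon$. Then \eqref{eqdini} and biduality give $N_{Z,\xi}\leq N_{Z(\xi),\xi}$ for
all $\xi\in\Omega_n$. Let $\ell\in\AC$. Choose $\xi\in\Omega_n$ with $\ell\in\xi_{Z(\xi)}$, and
choose $\ell'\in\xi_Z\cap\xi_{Z(\xi)}$. Then
$N_{Z,\xi}(\ell-\ell')\leq N_{Z(\xi),\xi}(\ell-\ell')<1$, so $\ell\in\xi_Z$. Therefore
\[
N_{Z,\ell}=N_{Z,\xi}\leq N_{Z(\xi),\xi}=N_{Z(\xi),\ell}\leq N_{Z_n,\ell}.
\]
So $Z\subset B(\ell,N_{Z_n,\ell})$ for all $\ell\in\AC$, and hence $Z\subset X(Z_n)$.

We have shown that $U=\bigcup_nX(Z_n)$. By Step 2, every compact subset of $U$ lies in the
interior of a linear domain contained in $U$. The required exhaustion is now built by
induction.
\end{proof}

Theorems \ref{thstein} and \ref{thexh} prove points 1 and 2 of Theorem \ref{thB}.

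\subsection{Necessity of compactness}

\begin{prop}\label{converse}
Suppose that $k$ is not discretely valued. Let $U$ be a linear Stein space with a $k$-point,
and suppose that the set of $H\in\HC$ disjoint from $U$ is not relatively compact. Let $\Ff$ be
one of $\Gm$, $\Of^{**}$, $\Of^+$, $\Of^{(r)}$.
\begin{enumerate}
\item If $k$ has a countable dense subset, then $\han{1}(U,\Ff)\neq0$.
\item If $L$ is the completion of $k(s_0,s_1,\dots)$ for the Gauss norm, then
$\han{1}(U_L,\Ff)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $U=\bigcup X_n$. As $|k^*|$ is dense, we may enlarge the radii slightly and assume that
the $X_n$ are split. We may also assume that $o=[1:0:\dots:0]$ lies in $X_0$, and that the
coordinates of all the balls vanish at $o$.

Let $\partial$ be a non-zero tangent vector at $o$, and let $r_n$ be its norm as a linear form
on $\Of(X_n)$. By Proposition \ref{gen}, $r_n$ is the maximum of $|\partial t|$ over the
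coordinates $t$ of the balls that define $X_n$. So it does not change when $k$ is extended. By
Lemma \ref{schwarz}, the coordinates for $X_{n+1}$ have norm $<1$ on $X_n$. Hence
$r_{n+1}<r_n$.

We claim that $\lim r_n>0$ for one of the vectors $\partial_j=\partial/\partial(z_j/z_0)$. Let
$\ell=z_0+\sum a_jz_j$ and $\ell'=z_0+\sum a'_jz_j$ lie in the same hole of $X_n$. Then
$\ell'/\ell\in\Of^{**}(X_n)$, so $|a'_j-a_j|=|\partial_j(\ell'/\ell)|<r_n(\partial_j)$. Each
$X_n$ has finitely many holes. If all the limits were zero, the hyperplanes disjoint from $U$
would therefore form a totally bounded set. This proves the claim, and we fix such a $\partial$.

Let $M_n\subset k$ be the image of $\Ff(X_n)$ under $h\mapsto\partial h$ in the additive cases,
and under $u\mapsto\partial u/u(o)$ in the multiplicative cases. By Theorem \ref{thstein} and
right exactness, $\han{1}(U,\Ff)$ maps onto $\rlim M_n$. Put $\rho_n=rr_n$ if $\Ff=\Of^{(r)}$,
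and $\rho_n=r_n$ otherwise. The $\rho_n$ decrease strictly to some $\rho>0$. By Theorem
\ref{thlin}(3),
\[
M_n=D_n+\Lambda_n.
\]
Here $D_n$ is the open or closed disc of radius $\rho_n$ around $0$. The group $\Lambda_n$ is
zero unless $\Ff=\Gm$, in which case it is generated by the images of the finitely many ratios
of denominators of $X_n$. Over $L$ we have the same description, with the same $\rho_n$ and
$\Lambda_n$.

1. The group $D_n/D_{n+1}$ has an infinite increasing chain of subgroups, whereas
$M_{n+1}/D_{n+1}$ is finitely generated. So $M_n\neq M_{n+1}$ for all $n$, and
$\varprojlim k/M_n$ is uncountable. The image of $k$ in this limit is countable, because all
the $M_n$ contain the open subgroup $\{|c|<\rho\}$. The cokernel, which is $\rlim M_n$, is
therefore non-zero.

2. We now form the $M_n$ over $L$. Choose $c_n\in k$ with $\rho_{n+1}<|c_n|<\rho_n$, so that
$c_ns_n\in M_n$. Suppose that $c_ns_n=y_n-y_{n+1}$ with $y_n\in M_n$ for all $n$. Choose $n$
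such that $y_0$ is within $\rho$ of the field $k_n=k(s_0,\dots,s_{n-1})$. The element
$y_{n+1}=y_0-\sum_{j\leq n}c_js_j$ is within $\rho_{n+1}$ of $k$. So $c_ns_n$ is within
$\rho_{n+1}$ of $k_n$. But its distance to $k_n$ is $|c_n|>\rho_{n+1}$, a contradiction. Hence
$\rlim M_n\neq0$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thA} and \ref{thB}]
Consider Theorem \ref{thB}(3). If $\AC$ is relatively compact, then $\Int(\AC)$ is a linear
Stein space, so it is connected, and we have shown that it is acyclic. If $\AC$ is not
relatively compact, apply Theorem \ref{thexh} and Proposition \ref{converse}(1).

For $2\Rightarrow1$ in Theorem \ref{thA}, suppose that $\AC$ is not relatively compact. The
non-empty open set $\Int(\AC)$ has a point over a finite extension of $k$. By Lemma
\ref{basic}(2) we may assume that it has a $k$-point. The component $U$ of this point is a
linear Stein space, by Theorem \ref{thexh}. Apply Proposition \ref{converse}(2) to the base
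change of $U$ to a completed algebraic closure of $k$. It gives an extension $L$ with
$\han{1}(U_L,\Ff)\neq0$. Since $U_L$ is open and closed in $\Int(\AC)_L$, we get
$\han{1}(\Int(\AC)_L,\Ff)\neq0$.
\end{proof}

\begin{thebibliography}{CHSW}

\bibitem[Ba1]{Ba1} W. Bartenwerfer, Die erste ``metrische'' Kohomologiegruppe glatter
affinoider R\"aume, \emph{Indag. Math.} 40 (1978), 1--14.

\bibitem[Ba2]{Ba2} W. Bartenwerfer, Die h\"oheren metrischen Kohomologiegruppen affinoider
R\"aume, \emph{Math. Ann.} 241 (1979), 11--34.

\bibitem[Ba3]{Ba3} W. Bartenwerfer, Die strengen metrischen Kohomologiegruppen des
Einheitspolyzylinders verschwinden, \emph{Indag. Math.} 44 (1982), 101--106.

\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis},
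Springer, 1984.

\bibitem[CHSW]{CHSW} D. Cartwright, M. H\"abich, B. Sturmfels and A. Werner, Mustafin
varieties, \emph{Selecta Math.} 17 (2011), 757--793.

\bibitem[CS]{CS} D. Cartwright and B. Sturmfels, The Hilbert scheme of the diagonal in a
product of projective spaces, \emph{Int. Math. Res. Not.} (2010), 1741--1771.

\bibitem[Co]{Co} B. Conrad, Irreducible components of rigid spaces, \emph{Ann. Inst. Fourier}
49 (1999), 473--541.

\bibitem[dS]{dS} E. de Shalit, Residues on buildings and de Rham cohomology of $p$-adic
symmetric domains, \emph{Duke Math. J.} 106 (2001), 123--191.

\bibitem[DS]{DS} M. Develin and B. Sturmfels, Tropical convexity, \emph{Doc. Math.} 9 (2004),
1--27.

\bibitem[GS]{GS} L. Gehrmann and S. Sprehe, On the abundance of rigid meromorphic cocycles for
quadratic forms in four variables, arXiv:2609.24309.

\bibitem[Ge]{Ge} E.-U. Gekeler, Invertible functions on nonarchimedean symmetric spaces,
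\emph{Algebra Number Theory} 14 (2020), 2481--2504.

\bibitem[GJ]{GJ} S. Gilles and D. Junger, $\Gm$-cohomology of $p$-adic Stein spaces,
arXiv:2605.04696.

\bibitem[Gr]{Gr} L. Gruson, Fibr\'es vectoriels sur un polydisque ultram\'etrique,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 1 (1968), 45--89.

\bibitem[Ju]{Ju} D. Junger, Cohomologie analytique des arrangements d'hyperplans,
\emph{Algebra Number Theory} 17 (2023); arXiv:2012.12729.

\bibitem[Ka]{Ka} I. Kaplansky, \emph{Commutative rings}, Univ. of Chicago Press, 1974.

\bibitem[KST]{KST} M. Kerz, S. Saito and G. Tamme, Towards a non-archimedean analytic analog of
the Bass--Quillen conjecture, \emph{J. Inst. Math. Jussieu} 19 (2020); arXiv:1608.00703.

\bibitem[La]{La} M. Lazard, Les z\'eros des fonctions analytiques d'une variable sur un corps
valu\'e complet, \emph{Publ. Math. IH\'ES} 14 (1962), 47--75.

\bibitem[Sc]{Sc} T. Schmidt, Picard groups in $p$-adic Fourier theory, arXiv:0903.4917.

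\bibitem[Sch]{Sch} P. Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[SS]{SS} P. Schneider and U. Stuhler, The cohomology of $p$-adic symmetric spaces,
\emph{Invent. Math.} 105 (1991), 47--122.

\bibitem[Sh]{Sh} X. Shao, Cohomology of integral structure sheaves for open varieties,
arXiv:2610.31289.

\bibitem[vdP]{vdP} M. van der Put, Cohomology on affinoid spaces, \emph{Compositio Math.} 45
(1982), 165--198.

\end{thebibliography}

\end{document}
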